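\documentclass[10pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.25cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\title{Asymptotic behaviour of the area of uniform parking functions on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a uniform $G$-parking function of a large graph $G$ with degrees $(d_v)$. For dense graphs with a spectral gap, we show that its weighted empirical process converges to the Brownian excursion. Under a weaker condition, which reads $d\gg\sqrt{|V|}$ for $d$-regular expanders, its area divided by $(\sum d_v^2)^{1/2}$ converges to the Airy distribution. We deduce a local limit theorem for the Betti numbers of the toric quiver variety of $G$, and an extension of Wright's formula for the number of connected graphs. The results apply to $K_{m,n}$ however $m$ and $n$ tend to infinity, which proves a conjecture of Hausel \& Rodriguez-Villegas. Our starting point is a description of the parking function by a conditioned random walk, together with a cyclic lemma valid on every graph.
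\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite connected simple graph with a root $r$. A \textit{$G$-parking function} is a map $\pi:V\setminus\{r\}\to\{1,2,\dots\}$ such that every nonempty $U\subset V\setminus\{r\}$ contains a vertex $v$ having at least $\pi(v)$ neighbours outside $U$. Complete graphs give the classical parking functions. The name comes from Postnikov and Shapiro \cite{PS}. Up to simple changes of variables, the same objects are the recurrent states of the abelian sandpile \cite{Dhar} and the reduced divisors of \cite{BN}. Their number is the number $\tau$ of spanning trees of $G$. The \textit{area} of $\pi$ is $\area(\pi):=|E|-\sum_{v\neq r}\pi(v)$, and its generating polynomial has several meanings:
\begin{equation}\label{tutte}
\sum_\pi q^{\area(\pi)}=T_G(1,q)=\sum_{k\geq0}N_k\,(q-1)^k=\sum_{j=0}^g b_{2(g-j)}\,q^j .
\end{equation}
Here $T_G$ is the Tutte polynomial, $N_k$ is the number of connected spanning subgraphs with $|V|-1+k$ edges, $g=|E|-|V|+1$, and the $b_i$ are the Betti numbers of the toric (hyperk\"ahler) quiver variety of $G$. The first equality is due to Merino \cite{Mer} and the last to Hausel and Sturmfels \cite{HS}.

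Let $\mathbf e$ be the normalized Brownian excursion. The law of $\mathcal A:=\int_0^1\mathbf e(x)\,dx$ is, up to scaling, the \textit{Airy distribution}; see \cite{Jan} for a survey. For complete graphs, the empirical process of a uniform parking function converges to $\mathbf e$ \cite{CM,DH}, and its rescaled area converges to $\mathcal A$ \cite{FPV}. The moments of $\mathcal A$ give Wright's asymptotic formula for $N_k$ \cite{Wri,Spe}. Hausel and Rodriguez-Villegas \cite{HRV} read this as a limit theorem for Betti numbers and asked how universal it is. For the complete bipartite graph $K_{m,n}$ they found the Airy distribution by letting first $m$ and then $n$ tend to infinity, and they conjectured that it is also the limit of the double sequence \cite[end of Section 4.4]{HRV}. Clancy's enumeration of bipartite graphs with fixed surplus \cite{Cla} covers the case where $m$ and $n$ are comparable. For graphs without such symmetry, the closest results that we know of are the scaling limits of uniform spanning trees \cite{PR,AS}, which concern distances in the tree.

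We prove the conjecture as a special case of a theorem on general graphs. Let $d_v$ be the degree of $v$, and set
\[
D:=\sum_v d_v,\qquad p_v:=\frac{d_v}{D},\qquad \Delta:=\Big(\sum_v d_v^2\Big)^{1/2},\qquad \sigma:=\frac{\Delta}{D}=\Big(\sum_v p_v^2\Big)^{1/2}.
\]
Let $P$ be the transition matrix of simple random walk on $G$, with eigenvalues $1=\lambda_1>\lambda_2\geq\cdots$. We measure sparsity and expansion by
\[
\kappa:=\max_{uv\in E}\frac{D}{d_ud_v},\qquad \gamma:=\min(1,1-\lambda_2),\qquad \Gamma:=\frac\kappa\gamma .
\]
All limits are taken along a sequence of graphs, whose index is omitted.

\begin{thm}\label{main}
Let $\pi$ be a uniform $G$-parking function.
\begin{enumerate}[(i)]
\item Suppose that $\sigma\to0$, that $\Gamma\leq\sigma^{-\alpha}$ for a fixed $\alpha\in(0,1/6)$, and that $p_r\geq\sigma^4$. Then
\begin{equation}\label{functional}
\frac1\Delta\Big(\sum_{v\neq r}d_v\one_{\pi(v)\leq xd_v}-xD\Big)_{0\leq x\leq1}\longrightarrow\mathbf e
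\end{equation}
in distribution in the Skorokhod space, jointly with $\area(\pi)/\Delta\to\mathcal A$.
\item Suppose only that $\Gamma\sigma\to0$. Then
\begin{equation}\label{arealimit}
\frac{\area(\pi)}{\Delta}\longrightarrow\mathcal A
\end{equation}
in distribution and with all moments.
\end{enumerate}
\end{thm}

\begin{rem}
A vertex of maximal degree has $p_v\geq\sigma^2$, so it is an admissible root in (i). By \eqref{tutte}, the law of the area does not depend on the root. Here are three families of examples.
\begin{itemize}
\item For $K_{m,n}$ we have $\Gamma=2$ and $\sigma^2=(m+n)/(4mn)$. Both items apply as soon as $\min(m,n)\to\infty$.
\item If all degrees are at least $c|V|$, then $\kappa\leq c^{-2}$ and $\sigma^2\leq1/(c|V|)$. Item (i) applies if $\gamma\geq|V|^{-1/13}$, and item (ii) if $\gamma\sqrt{|V|}\to\infty$.
\item If $G$ is $d$-regular, the condition in (ii) is $d\gamma/\sqrt{|V|}\to\infty$.
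\end{itemize}
Some expansion is necessary: for two copies of $K_n$ joined by one edge, the area is a sum of two independent terms and the limit is $(\mathcal A+\mathcal A')/\sqrt2$. We do not claim that the exponent $1/6$ is optimal.
\end{rem}

The proof of (i) follows the idea used by Bellin \cite{Bel} to study the first positions of a classical parking function (see \cite{Kor} for later work on that question). Building on \cite{CM}, he writes the empirical distribution function as a conditioned random walk. He then transfers estimates from the free walk by dividing by the probability of the conditioning and by applying the cyclic lemma. On a general graph the positions are not exchangeable, and the parking condition is not a function of the walk. We show that it still forces the walk to be almost nonnegative, and we obtain an exact cyclic lemma from the Laplacian lattice (Proposition \ref{reform}). This already settles the case of $K_{m,n}$. To reach the range of (ii), we express the factorial moments of the area by random walk paths in $G$, and we identify their limits by means of (i).

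Let $f$ be the density of $\mathcal A$, which is continuous on $\mathbb R$ \cite{Jan}. Theorem \ref{main} has the following consequences.

\begin{cor}\label{cor}
Suppose that $\Gamma\sigma\to0$.
\begin{enumerate}[(i)]
\item The Betti numbers of the toric quiver variety of $G$ satisfy
\[
\max_{0\leq j\leq g}\Big|\frac{\Delta}{\tau}\,b_{2(g-j)}-f\Big(\frac j\Delta\Big)\Big|\longrightarrow0 .
\]
\item For every fixed $k$ we have $N_k\sim\tau\,\Delta^k\,\EE[\mathcal A^k]/k!$.
\end{enumerate}
In particular, both statements hold for $K_{m,n}$ whenever $\min(m,n)\to\infty$, with $\Delta=\sqrt{mn(m+n)}$ and $\tau=m^{n-1}n^{m-1}$.
\end{cor}

Finally, the threshold $\sqrt{|V|}$ for the degree of regular expanders cannot be lowered.

\begin{prop}\label{sharp}
In a $3$-regular graph whose spectral gap is bounded below, replace each vertex by a clique of size $s\geq3$ and each edge by a copy of $K_{s,s}$. The resulting graph is regular of degree $d=4s-1$, and $\gamma$ is bounded below. If $d=o(\sqrt{|V|})$, then $\area(\pi)/\Delta$ does not converge in distribution to $\mathcal A$.
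\end{prop}

\begin{rem}
The obstruction is that the mean is too large. We leave open whether the centred area has Airy fluctuations on sparser expanders.
\end{rem}

Section \ref{sec2} describes $\pi$ by a conditioned walk and proves the cyclic lemma. Sections \ref{sec3} and \ref{sec4} contain the proofs of items (i) and (ii) of Theorem \ref{main}. Corollary \ref{cor} and Proposition \ref{sharp} are proved in Section \ref{sec5}.

\medskip
\textbf{The letter $C$ stands for a positive constant, independent of the graph, whose value may change at each occurrence. In Sections \ref{sec3} and \ref{sec4}, inequalities are asserted far enough along the sequence.}

\section{Parking functions on a graph and conditioned random walks}\label{sec2}

We begin with some deterministic estimates. Write $p(S)=\sum_{v\in S}p_v$, and likewise for other weights. Let $\Pi$ be the matrix $\Pi(u,v)=p_v$, and set
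\[
Q:=P-\Pi,\qquad H_z:=(I-zQ)^{-1}-I\quad(0\leq z\leq1),\qquad H:=H_1 .
\]
For nonempty $S\subset V$, let $\tau_S$ be the number of spanning forests of $G$ in which each tree contains exactly one vertex of $S$.

\begin{lem}\label{basic}
We have
\begin{enumerate}[(i)]
\item $P(u,v)\leq\kappa p_v$ and $\max_vp_v\leq|V|/D\leq\kappa\sigma^2$,
\item $|H_z(u,v)|\leq2\Gamma p_v$,
\item $\tau\geq p_r\,e^{-\Gamma}\prod_{v\neq r}d_v$,
\item $\displaystyle\frac{\tau_S}{\tau}=\chi(S)\frac{d(S)}{\prod_{v\in S}d_v}$, where $|\chi(S)-1|\leq C\,\Gamma p(S)\,e^{2\Gamma p(S)}$.
\end{enumerate}
\end{lem}

\begin{proof}
The first bound in (i) is the definition of $\kappa$, and it implies $\kappa\geq1$. The second follows from $d_v\leq|V|$ and $\Delta^2=\sum_u\sum_{v\sim u}d_v\geq|V|D/\kappa$.

For (ii), the operator $Q$ is self-adjoint on $\ell^2(p)$ with eigenvalues $0,\lambda_2,\lambda_3,\dots$, so $\|(I-zQ)^{-1}\|\leq1/\gamma$. The kernel $q(u,v):=Q(u,v)/p_v$ is symmetric and bounded by $\kappa$ in absolute value. Moreover $\|q(u,\cdot)\|^2=\sum_vP(u,v)^2/p_v-1\leq\kappa$. Since $H_z=zQ+z^2Q(I-zQ)^{-1}Q$, we get
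\[
|H_z(u,v)|\leq p_v|q(u,v)|+p_v\big|\langle q(u,\cdot),(I-zQ)^{-1}q(\cdot,v)\rangle\big|\leq(\kappa+\kappa/\gamma)p_v .
\]

For (iii) and (iv), put $\mathbf u=(\sqrt{p_v})_v$ and $\widehat X(x,y)=\sqrt{p_x/p_y}\,X(x,y)$ for any matrix $X$. The symmetric matrix $A=I-\widehat P+\mathbf u\mathbf u^{\mathsf T}$ fixes $\mathbf u$, has its eigenvalues in $[\gamma,2]$, and has determinant $\Lambda:=\prod_{i\geq2}(1-\lambda_i)$. Its inverse is $R=I+\widehat H$. Let $T=V\setminus S$, and denote principal submatrices by subscripts. Jacobi's identity gives $\det A_T=\Lambda\det R_S$. The block inverse formula $R=(A_T^{-1}\oplus0)+R_{\cdot S}R_S^{-1}R_{S\cdot}$ gives $1=\mathbf u_T^{\mathsf T}A_T^{-1}\mathbf u_T+\mathbf u_S^{\mathsf T}R_S^{-1}\mathbf u_S$. Hence, by the matrix-tree theorem,
\[
\frac{\tau_S}{\prod_{v\in T}d_v}=\det(A_T-\mathbf u_T\mathbf u_T^{\mathsf T})=\Lambda\,\det(R_S)\;\mathbf u_S^{\mathsf T}R_S^{-1}\mathbf u_S .
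\]
For $S=\{r\}$ the right side is $\Lambda p_r$. We have $\log(1-x)\geq-x-x^2/\gamma$ for $x\leq1-\gamma$, while $\sum_{i\geq2}\lambda_i=-1$ and $\sum_i\lambda_i^2=\tr P^2\leq\kappa$. Thus $\Lambda\geq e^{-\Gamma}$, which proves (iii). We also obtain the identity in (iv), with
\begin{equation}\label{chi}
\chi(S)=\det(R_S)\;\mathbf u_S^{\mathsf T}R_S^{-1}\mathbf u_S\,/\,p(S).
\end{equation}
Put $x=2\Gamma p(S)$. By (ii), $|\widehat H(v,w)|\leq2\Gamma\sqrt{p_vp_w}$. So $|\tr\widehat H_S|$ and the Hilbert--Schmidt norm of $\widehat H_S$ are at most $x$, and $\chi(S)=1+O(x)$ for $x\leq1/2$. In all cases, Hadamard's inequality and $\|R_S^{-1}\|\leq2$ give $0<\chi(S)\leq2e^x$. This proves (iv).
\end{proof}

Let $(\varphi_v)_{v\in V}$ be independent and uniform on $(0,1]$. Let $\mathcal P$ be the event that $(\lceil d_v\varphi_v\rceil)_{v\neq r}$ is a $G$-parking function. Equivalently, for every $A\subsetneq V$ containing $r$, some $v\notin A$ satisfies $\varphi_v\leq P(v,A)$. Set $\PP^*:=\PP(\,\cdot\,|\,\mathcal P)$. With $\{\cdot\}$ denoting the fractional part, define for $x\in\mathbb R$
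\begin{equation}\label{beta}
\beta_v(x):=\lfloor x-\varphi_v\rfloor+1-x=1-\varphi_v-\{x-\varphi_v\},\qquad W(x):=\sum_vp_v\beta_v(x).
\end{equation}
The function $\beta_v$ is centred, $1$-periodic and bounded by $1$, and it equals $\one_{\varphi_v\leq x}-x$ on $[0,1]$. Moreover $\beta_v(x)+x$ is nondecreasing. Thus $W$ is a bridge with drift $-1$ and a jump of size $p_v$ at time $\varphi_v$. It plays the role of the Poisson walk of \cite{Bel}.

\begin{prop}\label{reform}
\begin{enumerate}[(i)]
\item Under $\PP^*$, the map $\pi(v):=\lceil d_v\varphi_v\rceil$ is a uniform $G$-parking function. Moreover
\[
\PP(\mathcal P)\geq p_re^{-\Gamma}\qquad\text{and}\qquad\Big|\area(\pi)-D\int_0^1W(x)\,dx\Big|\leq|V| .
\]
\item Let $M(v,u):=H(v,u)-H(v,r)p_u/p_r$ and $m_v:=\sum_uM(v,u)(\frac12-\varphi_u)$. On an enlarged probability space there are random variables $\theta$ and $(\psi_v)_{v\in V}$ such that, under $\PP^*$, the $\psi_v$ are independent and uniform on $(0,1]$, and
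\[
\psi_v\equiv\varphi_v-m_v+\theta\pmod1\qquad\text{for all }v\neq r .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Every parking function satisfies $\pi(v)\leq d_v$, so each of them occurs with probability $\prod_{v\neq r}d_v^{-1}$. Item (i) now follows from Lemma \ref{basic} (iii) and from $D\int_0^1W=|E|-\sum_vd_v\varphi_v$.

For (ii), let $\mathcal L$ be the Laplacian of $G$ with the row and column of $r$ removed. Each coset of $\mathcal L\mathbb Z^{V\setminus\{r\}}$ in $\mathbb Z^{V\setminus\{r\}}$ contains exactly one parking function \cite{Dhar}, \cite[Proposition 3.1]{BN}. Under $\PP^*$, the vector $(d_v\varphi_v)_{v\neq r}$ is uniform on the union of the cubes $\prod_v(\pi(v)-1,\pi(v)]$. This union is therefore a fundamental domain of the lattice in $\mathbb R^{V\setminus\{r\}}$. It follows that
\[
h:=\mathcal L^{-1}\big(d_v(\varphi_v-\tfrac12)\big)_{v\neq r}
\]
is uniform modulo $\mathbb Z^{V\setminus\{r\}}$. Set $h_r=0$, take an independent uniform variable $U$, and let $\psi_v\equiv h_v+U$. These variables are independent and uniform.

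The vector $w=(I-P)h$ satisfies $w_v=\varphi_v-\frac12$ for $v\neq r$, and $w_r$ is determined by $\sum_vp_vw_v=0$. Hence $(Hw)_v=-m_v$. Finally, $(I-Q)h-w$ is constant and $I-Q$ fixes constants, so $h-w-Hw$ is constant. This gives the congruence.
\end{proof}

\begin{rem}
For a complete graph, $m_v$ is negligible and (ii) is a form of Pollak's circle argument \cite{FR}. The description of the sandpile group by functions modulo $1$ is classical; see for instance \cite{JLP}.
\end{rem}

\section{Convergence of the empirical process}\label{sec3}

Throughout this section we assume the hypotheses of Theorem \ref{main} (i), and we set
\[
L:=\sigma^{-\alpha}\geq\Gamma,\qquad\delta:=L\sigma^{2/3},\qquad\eps:=L^2\sigma^{4/3}.
\]
Then $\delta\to0$, $\eps=o(\sigma)$ and $L^{3/2}\sigma=o(\delta)$, and $e^{-L}$ is smaller than any power of $\sigma$. Let $\mathcal T$ be the set of multiples of $1/\lceil1/\eps\rceil$ in $[0,1]$. It has at most $\sigma^{-2}$ points. By Proposition \ref{reform} (i),
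\begin{equation}\label{transfer}
\PP(\mathcal E)\leq C\sigma^{-2}e^{-2L}\quad\Longrightarrow\quad\PP^*(\mathcal E)\leq C\sigma^{-6}e^{-L}\longrightarrow0 .
\end{equation}
We may therefore make all estimates under the product measure. The main one says that the walk hardly changes when each vertex is given its own small random time shift. Its proof is at the end of the section.

\begin{lem}\label{stab}
Let $t\in\mathbb R$, let $(a_v)$ be a probability vector with $a_v\leq Lp_v$, and let $M$ be any matrix with $|M(v,u)|\leq4Lp_u$. Let $F:(0,1]\to[-1,1]$ be measurable with integral zero, and put $y_v:=t+\sum_uM(v,u)F(\varphi_u)$. Then, uniformly in these deterministic data,
\[
\PP\Big(\Big|\sum_va_v\big(\beta_v(y_v)-\beta_v(t)\big)\Big|>C\eps\Big)\leq Ce^{-4L}.
\]
\end{lem}

We use Hoeffding's inequality in the following form. If the $\xi_u$ are independent, centred and bounded by $2$, then
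\begin{equation}\label{hoeff}
\PP\Big(\Big|\sum_uc_u\xi_u\Big|>C\sqrt L\,\Big(\sum_uc_u^2\Big)^{1/2}\Big)\leq2e^{-8L}.
\end{equation}

\subsection{The conditioned walk is almost nonnegative}

\begin{prop}\label{positive}
We have $\PP^*(\inf W\geq-C\eps)\to1$.
\end{prop}

\begin{proof}
Since $W(x)+x$ is nondecreasing, $\inf W\geq\min_{\mathcal T}W-\eps$. By \eqref{transfer}, it suffices to show that
\begin{equation}\label{onet}
\PP\big(\mathcal P\cap\{W(t)<-C\eps\}\big)\leq Ce^{-2L}\qquad\text{for all }t\in[0,1].
\end{equation}
Suppose first that $t\leq\delta$ or $t\geq1-\delta$. Then $W(t)$ has variance at most $\delta\sigma^2$, and its terms are bounded by $L\sigma^2$. Bernstein's inequality gives $|W(t)|\leq C(\sigma\sqrt{\delta L}+L^2\sigma^2)\leq C\eps$ outside an event of probability $2e^{-2L}$.

Now let $\delta<t<1-\delta$. We show that a sufficiently negative value of $W(t)$ produces a set violating the parking condition. Write $\beta(t)=(\beta_u(t))_u$, and define
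\[
y:=t+H\beta(t),\qquad\beta(y):=(\beta_u(y_u))_u .
\]
Since $H=Q+QH$ and $\Pi H=0$, we have $PH+P=H+\Pi$. Therefore
\begin{equation}\label{harmonic}
Py+P\beta(t)=y+W(t).
\end{equation}
Let $B$ be the set of vertices $v$ such that $|y_v-t|>\delta/2$ or $|(P\beta(y)-P\beta(t))_v|>C\eps$. By \eqref{hoeff}, and by Lemma \ref{stab} with $a=P(v,\cdot)$, each vertex lies in $B$ with probability at most $Ce^{-4L}$. By Markov's inequality, $p(B)\leq e^{-2L}$ outside an event of probability $Ce^{-2L}$. Assume this bound, and consider
\[
A:=\{r\}\cup B\cup\{v:\varphi_v\leq y_v\}.
\]
For $u\notin B$ we have $y_u\in(0,1)$, so $\one_{\varphi_u\leq y_u}=y_u+\beta_u(y_u)$. For every $u$ we have $|y_u|\leq1+2L$. Hence $\one_A\leq y+\beta(y)+5L\one_B+\one_{\{r\}}$. Applying $P$, and using \eqref{harmonic} and Lemma \ref{basic} (i), we get for all $v\notin B$
\[
P(v,A)\leq y_v+W(t)+C\eps+5L^2p(B)+Lp_r\leq y_v+W(t)+C_0\eps ,
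\]
where $C_0$ is a constant. Suppose that $W(t)<-C_0\eps$. Then $P(v,A)<y_v$ for all $v\notin B$. By stationarity of $p$,
\[
p(A)=\sum_vp_vP(v,A)\leq t+\delta/2+p(B)<1,
\]
so $A\neq V$. Every $v\notin A$ satisfies $P(v,A)<y_v<\varphi_v$, so $\mathcal P$ fails. This proves \eqref{onet}.
\end{proof}

\subsection{The conditioned walk is almost a rotated bridge}

Let $\widetilde W$ be defined as in \eqref{beta}, with the variables $\psi_v$ of Proposition \ref{reform} in place of the $\varphi_v$. Under $\PP^*$ it has the law of the unconditioned walk.

\begin{prop}\label{rotate}
We have $\PP^*\big(\sup_x|\widetilde W(\theta+x)-\widetilde W(\theta)-W(x)|\leq C\eps\big)\to1$.
\end{prop}

\begin{proof}
For $v\neq r$ we have $\{\theta+x-\psi_v\}=\{x+m_v-\varphi_v\}$. The second expression for $\beta_v$ in \eqref{beta} thus gives
\[
\Big|\widetilde W(\theta+x)-\widetilde W(\theta)-\sum_vp_v\big(\beta_v(x+m_v)-\beta_v(m_v)\big)\Big|\leq2p_r\leq\eps .
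\]
The matrix $M$ of Proposition \ref{reform} satisfies $|M(v,u)|\leq4Lp_u$, by Lemma \ref{basic} (ii). Apply Lemma \ref{stab} with $a=p$ and $F(x)=\frac12-x$ at every point of $\mathcal T$, including $0$, where $W(0)=0$. Together with \eqref{transfer}, this proves the estimate for all $x\in\mathcal T$. It extends to all $x$, because $W(x)+x$ and $\widetilde W(\theta+x)+x$ are nondecreasing and $\mathcal T$ has mesh at most $\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{main} (i)}

We work under $\PP^*$. A weighted uniform empirical process whose squared weights sum to $1$ converges to the Brownian bridge when its largest weight tends to $0$ \cite[Section 3.3]{SW}. Since $\max_vp_v/\sigma\leq L\sigma\to0$, this applies to $\widetilde W/\sigma$.

Let $(\mathbf b,\theta_\infty)$ be a subsequential limit in distribution of $(\widetilde W/\sigma,\theta\bmod1)$, where the bridge $\mathbf b$ is extended periodically. Along this subsequence, Proposition \ref{rotate} shows that $W/\sigma$ converges to $\mathbf b(\theta_\infty+\cdot)-\mathbf b(\theta_\infty)$. This process is nonnegative by Proposition \ref{positive}, so $\theta_\infty$ is the almost surely unique point of the circle where $\mathbf b$ is minimal. By Vervaat's theorem \cite{Ver}, the bridge rotated at its minimum is distributed as $\mathbf e$. Hence
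\[
W/\sigma\longrightarrow\mathbf e .
\]

It remains to return to $\pi$. Put $\rho=L^2\sigma^2=o(\sigma)$. Lemma \ref{basic} (i) gives $1/d_v\leq\kappa\max_up_u\leq\rho$, so $\varphi_v\leq\pi(v)/d_v\leq\varphi_v+\rho$. Consequently
\[
W\big((x-\rho)^+\big)-\rho-p_r\leq\sum_{v\neq r}p_v\one_{\pi(v)\leq xd_v}-x\leq W(x)\qquad(0\leq x\leq1).
\]
As $\mathbf e$ is continuous, \eqref{functional} follows. The joint convergence of the area follows from Proposition \ref{reform} (i), because $|V|\leq\kappa\sigma\Delta=o(\Delta)$. \qed

\medskip
We now supply the missing estimate.

\begin{proof}[Proof of Lemma \ref{stab}]
Let $\mathcal I\subset(0,1]$ be the set of points at distance at most $\delta/2$ from $t+\mathbb Z$, and let $J=\{v:\varphi_v\in\mathcal I\}$. Let $\mathcal F$ be the $\sigma$-field generated by $J$ and $(\varphi_v)_{v\notin J}$. Given $\mathcal F$, the variables $(\varphi_v)_{v\in J}$ are independent and uniform on $\mathcal I$. Let $\overline F$ be equal to $F$ outside $\mathcal I$, and to the mean of $F$ over $\mathcal I$ on $\mathcal I$. Then
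\[
z_v:=t+\sum_uM(v,u)\overline F(\varphi_u)
\]
is $\mathcal F$-measurable.

We have $\sum_vp_v^4\leq L^2\sigma^6$ and $\sum_va_v^2\leq L^2\sigma^2$. Since $L^{3/2}\sigma=o(\delta)$, inequality \eqref{hoeff} shows that the $\mathcal F$-measurable event
\[
\mathcal G:=\Big\{\sum_{v\in J}p_v^2\leq2\delta\sigma^2\ \text{ and }\ a(J)\leq2\delta\Big\}
\]
has probability at least $1-4e^{-8L}$.

\medskip\noindent
We first replace $y$ by $z$. By \eqref{hoeff}, $|z_v-t|\leq\delta/4$ with probability at least $1-2e^{-8L}$. The difference $y_v-z_v$ is a sum over $u\in J$ of terms which are independent and centred given $\mathcal F$. So on $\mathcal G$, for a suitable constant $C_1$,
\[
|y_v-z_v|\leq C_1L^{3/2}\sigma\sqrt\delta=C_1\eps
\]
with conditional probability at least $1-2e^{-8L}$. Let $B$ be the set of vertices for which one of these two bounds fails. By Markov's inequality, $a(B)\leq e^{-4L}$ outside an event of probability $Ce^{-4L}$.

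Set $z_v^+=z_v+C_1\eps$ if $|z_v-t|\leq\delta/4$, and $z_v^+=t$ otherwise. This variable is $\mathcal F$-measurable and lies within $\delta/2$ of $t$. For $v\notin B$ we have $y_v\leq z_v^+\leq y_v+2C_1\eps$. Since $\beta_v(x)+x$ is nondecreasing,
\begin{equation}\label{step1}
\sum_va_v\beta_v(y_v)\leq\sum_va_v\beta_v(z_v^+)+2C_1\eps+2a(B).
\end{equation}

\medskip\noindent
Next we average over the variables that lie in $\mathcal I$. Put $\zeta_v=\one_{v\in J}-\delta$. Given $\mathcal F$, the differences $\beta_v(z_v^+)-\beta_v(t)$ are independent, have mean $\delta^{-1}\zeta_v(z_v^+-t)$, and are deterministic for $v\notin J$. On $\mathcal G$ we have $\sum_{v\in J}a_v^2\leq2L^2\delta\sigma^2$. So by \eqref{hoeff}, outside an event of probability $Ce^{-8L}$,
\begin{equation}\label{step2}
\begin{aligned}
\sum_va_v\big(\beta_v(z_v^+)-\beta_v(t)\big)&\leq\frac1\delta\sum_va_v\zeta_v(z_v^+-t)+C\eps\\
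&\leq\frac1\delta\sum_va_v\zeta_v(z_v-t)+C\eps+\frac{4L}\delta a(B).
\end{aligned}
\end{equation}
The second line uses $\sum_va_v|\zeta_v|\leq3\delta$ on $\mathcal G$, and $|z_v-t|\leq4L$.

\medskip\noindent
It remains to bound the bilinear form
\[
Y:=\sum_va_v\zeta_v(z_v-t)=\sum_{v,u}c_{vu}\,\zeta_v\overline F(\varphi_u),\qquad c_{vu}:=a_vM(v,u),\quad|c_{vu}|\leq4L^2p_vp_u .
\]
Its diagonal part is at most $4L^2\sigma^2$ in absolute value. For the rest we use the standard decoupling argument. The off-diagonal part is four times the average, over all $S\subset V$, of $Y_S:=\sum_{v\in S,\,u\notin S}c_{vu}\zeta_v\overline F(\varphi_u)$. For independent centred variables bounded by $1$, and for $k\geq2$, one has $\|\sum c_u\xi_u\|_k\leq C\sqrt k(\sum c_u^2)^{1/2}$. Apply this first given $(\varphi_u)_{u\notin S}$, then use Minkowski's inequality in $L^{k/2}$, and apply it again:
\[
\|Y_S\|_k\leq C\sqrt k\,\Big(\sum_{v\in S}\Big\|\sum_{u\notin S}c_{vu}\overline F(\varphi_u)\Big\|_k^2\Big)^{1/2}\leq Ck\Big(\sum_{v,u}c_{vu}^2\Big)^{1/2}\leq CkL^2\sigma^2 .
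\]
Markov's inequality with $k=4L$ gives $|Y|\leq CL^3\sigma^2=C\delta\eps$ outside an event of probability $e^{-4L}$. With \eqref{step1} and \eqref{step2}, this proves the upper bound. The lower bound is obtained in the same way from $z_v-C_1\eps$.
\end{proof}

\section{Convergence of the area}\label{sec4}

From now on we only assume that $\eta:=\Gamma\sigma\to0$. Constants may depend on the fixed integer $k\geq1$. Our goal is the following statement.

\begin{prop}\label{universal}
There are constants $c_k$, independent of the sequence of graphs, such that $N_k/(\tau\Delta^k)\to c_k$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
By \eqref{tutte}, $N_k/\tau=\EE\binom{\area(\pi)}k$. Since $\Delta\geq|V|/\eta\to\infty$, the $k$-th moment of $\area(\pi)/\Delta$ tends to $k!\,c_k$ for every $k$. For complete graphs, Theorem \ref{main} (i) also gives convergence in distribution to $\mathcal A$. Hence $k!\,c_k=\EE[\mathcal A^k]$. The variable $\mathcal A$ has Gaussian tails \cite{Jan}, so its law is determined by its moments, and \eqref{arealimit} follows.
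\end{proof}

Two uniform estimates drive the proof of Proposition \ref{universal}. As $P^\ell=\Pi+Q^\ell$ for $\ell\geq1$, Lemma \ref{basic} (ii) gives, for fixed $s>0$ and uniformly in $x,y\in V$,
\begin{equation}\label{green}
\sum_{\ell\geq1}e^{-s\sigma\ell}P^\ell(x,y)=\frac{p_y}{e^{s\sigma}-1}+O(\Gamma p_y)=(1+o(1))\frac{d_y}{s\Delta}.
\end{equation}
Lemma \ref{basic} (i) gives $\max_vd_v\leq\eta\Delta$. So for every integer $b\geq2$,
\begin{equation}\label{powers}
\sum_xd_x^b\leq\eta^{b-2}\Delta^b,\qquad\text{with equality for }b=2 .
\end{equation}
We also need a tail bound for self-avoiding paths, which we prove after the proposition.

\begin{lem}\label{tail}
There is $a>0$ with the following property. Put $\omega_v:=\exp(a(p_v/\sigma+\sigma))$. Then, for all $x,y\in V$,
\[
\sum_{\ell\geq1}\ \sum_{x_1,\dots,x_{\ell-1}\text{ distinct}}\ \prod_{i=1}^\ell P(x_{i-1},x_i)\prod_{i=1}^{\ell-1}\omega_{x_i}\leq C\frac{d_y}\Delta,\qquad\text{where }x_0=x,\ x_\ell=y .
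\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{universal}]
We use Wright's decomposition into a core and a kernel \cite{Wri}. A \textit{core} is a connected subgraph of $G$ with minimal degree at least $2$ and with $k-1$ more edges than vertices. Repeatedly deleting leaves turns a subgraph counted by $N_k$ into a core, and a core with vertex set $S$ arises from exactly $\tau_S$ subgraphs. We apply Lemma \ref{basic} (iv) and expand $d(S)$ by marking a vertex:
\begin{equation}\label{cores}
\frac{N_k}\tau=\sum_{\text{cores}}\ \sum_{w\in S}\chi(S)\frac{d_w}{\prod_{v\in S}d_v}.
\end{equation}
Suppressing the unmarked vertices of degree $2$ yields a \textit{kernel} $\mathcal K$. This is a connected multigraph with $k-1$ more edges than vertices, whose marked vertex has degree at least $2$ and whose other vertices have degree at least $3$. There are finitely many kernels. We call $\mathcal K$ \textit{cubic} if all these degree bounds are equalities.

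Let $\mathcal K$ have $n$ edges. For $\ell\in\{1,2,\dots\}^n$, let $\mathcal K_\ell$ be obtained by replacing the $j$-th edge with a path of length $\ell_j$. We call its vertices \textit{positions}. Give a graph homomorphism $\xi:\mathcal K_\ell\to G$ the weight
\[
\mathrm{wt}(\xi):=d_{\xi(w)}\Big/\prod_{\text{positions }i}d_{\xi(i)},
\]
where $w$ is the marked position. Each marked core with kernel $\mathcal K$ comes from exactly $|\Aut\mathcal K|$ pairs $(\ell,\xi)$ with $\mathcal K_\ell$ simple and $\xi$ injective. Here automorphisms act on half-edges and fix the marked vertex.

\medskip\noindent
We start with an upper bound. Define the \textit{exponent} $b(i)$ of a position to be its degree minus $1$, or its degree if it is marked. The sum of $\prod_{\text{interior}}d_v^{-1}$ over the walks of length $\ell$ from $x$ to $y$ is $d_xP^\ell(x,y)$. Apply Lemma \ref{tail} to each edge of $\mathcal K$, which then contributes at most $Cd_xd_y/\Delta$. Next sum over the images of the vertices of $\mathcal K$, using \eqref{powers}. Their exponents are at least $2$ and add up to $n+k$. Writing $S$ for the image of $\xi$, we obtain
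\begin{equation}\label{dominate}
\sum_\ell\sum_{\xi\text{ injective}}\mathrm{wt}(\xi)\,e^{a(p(S)/\sigma+\sigma|S|)}\leq C\Delta^k\,\eta^{\sum_{i\in\mathcal K}(b(i)-2)}.
\end{equation}
Lemma \ref{basic} (iv) gives $|\chi(S)-1|\leq C\eta\,e^{ap(S)/\sigma}$. So, up to an error $O(\eta\Delta^k)$ in \eqref{cores}, we may replace $\chi$ by $1$ and keep only the cubic kernels.

\medskip\noindent
Fix a cubic kernel. Let $X(\xi)$ be the number of unordered pairs of distinct positions with the same image. Define measures on $[0,\infty)^n$ by
\[
\mu:=\Delta^{-k}\sum_{\ell,\xi}\mathrm{wt}(\xi)\one_{X(\xi)=0}\,\boldsymbol\delta_{\sigma\ell},\qquad\nu_m:=\Delta^{-k}\sum_{\ell,\xi}\mathrm{wt}(\xi)\binom{X(\xi)}m\boldsymbol\delta_{\sigma\ell}\quad(m\geq0),
\]
where $\boldsymbol\delta$ denotes a Dirac mass. We compute the Laplace transform of $\nu_m$ at $s\in(0,\infty)^n$.

The binomial coefficient counts sets of $m$ pairs of positions with equal images. Given such a set, call a position \textit{special} if it belongs to one of the pairs or is a vertex of $\mathcal K$. The order of the special positions along the edges, together with the pairs, forms one of finitely many \textit{patterns}. Fix a pattern, and suppose that its special positions cut the edges into $n'$ segments. Sum over the length and the interior of each segment. By \eqref{green}, a segment of the $j$-th edge whose ends are mapped to $x$ and $y$ contributes $(1+o(1))d_xd_y/(s_j\Delta)$.

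The pairs glue the special positions into classes, and a class with total exponent $b$ then contributes $\sum_xd_x^b$. Every class has $b\geq2$, and the exponents add up to $n'+k$. By \eqref{powers}, the contribution of the pattern tends to $0$ unless every class has $b=2$. The latter happens exactly when the $m$ pairs are disjoint and avoid the vertices of $\mathcal K$. The contribution then tends to the product of $1/s_j$ over the segments.

This product is the Laplace transform, in the edge lengths $x\in[0,\infty)^n$, of the volume of the configurations of $2m$ points lying on the edges in the prescribed order. Labelled configurations have total volume $|x|^{2m}$, where $|x|=\sum_jx_j$, and each pattern corresponds to $2^mm!$ labellings. By the continuity theorem for Laplace transforms,
\[
\nu_m\longrightarrow\frac{(|x|^2/2)^m}{m!}\,dx\qquad\text{vaguely on }[0,\infty)^n .
\]
By the Bonferroni inequalities, the partial sums of $\sum_m(-1)^m\nu_m$ bound $\mu$ alternately from above and from below. Hence $\mu\to e^{-|x|^2/2}dx$ vaguely. Since $|S|=|\ell|-k+1$, the bound \eqref{dominate} shows that the total masses converge too.

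If $\mathcal K_\ell$ is not simple, then some $\ell_j\leq2$. Such $\ell$ are negligible, because the limit measure does not charge the coordinate hyperplanes. We conclude that
\[
\frac{N_k}{\tau\Delta^k}\longrightarrow c_k:=\sum_{\mathcal K\text{ cubic}}\frac1{|\Aut\mathcal K|}\int_{[0,\infty)^{3k-2}}e^{-|x|^2/2}\,dx .\qedhere
\]
\end{proof}

\begin{rem}
The last formula gives $c_1=\sqrt{\pi/8}$ and $c_2=5/24$, which are indeed Wright's constants.
\end{rem}

\begin{proof}[Proof of Lemma \ref{tail}]
Let $(Z_i)$ be simple random walk on $G$ started at any vertex, and let $m=\lceil3/\sigma\rceil$. We first show that
\begin{equation}\label{avoid}
\PP(Z_1,\dots,Z_m\text{ are distinct})\leq15/16 .
\end{equation}
Let $T$ be independent of the walk, with $\PP(T\geq j)=e^{-\sigma j}$. Let $X$ count the pairs $1\leq i<j\leq T$ with $Z_i=Z_j$. By \eqref{green} with $s=1$, we have $\EE X=(1+o(1))\sum_yd_y^2/\Delta^2\to1$. In the expansion of $\EE\binom X2$, each of the three ways to pair four ordered times contributes $1+o(1)$. Overlapping pairs contribute $O(\eta)$, by \eqref{powers}. So $\EE X^2\to7$, and $\PP(X>0)\geq1/7-o(1)$ by the Cauchy--Schwarz inequality. Since $\PP(T>m)\leq e^{-3}$, this proves \eqref{avoid}.

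By \eqref{green}, there is a constant $C_2$ such that $\sum_{\ell=1}^mP^\ell(x,y)\leq C_2p_y/\sigma$. For $a\leq1/2$ we have $\omega_y-1\leq2a(p_y/\sigma+\sigma)$, and hence
\[
\sum_y\sum_{\ell=1}^mP^\ell(x,y)(\omega_y-1)\leq4aC_2 .
\]
Choose $a$ so that $4aC_2\leq1/33$. Expanding $\prod_i(1+(\omega_{Z_i}-1))$ and using the Markov property gives, from any starting point,
\[
\EE\prod_{i=1}^m\omega_{Z_i}\leq\frac{33}{32},\qquad\sum_{\ell=1}^m\EE\Big[\one_{Z_\ell=y}\prod_{i=1}^{\ell-1}\omega_{Z_i}\Big]\leq2C_2\frac{p_y}\sigma .
\]
Since $\omega\geq1$, the first bound and \eqref{avoid} show that the blocks of $m$ distinct vertices have total weight at most $15/16+1/32=31/32$. Cut each path in the statement into $j$ such blocks, followed by a piece of length between $1$ and $m$. The sum is then at most $\sum_{j\geq0}(31/32)^j\,2C_2p_y/\sigma=Cd_y/\Delta$.
\end{proof}

\section{Betti numbers and connected subgraphs}\label{sec5}

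We pass from weak convergence to individual coefficients by means of two known results.
\begin{itemize}
\item The $h$-vector of a matroid representable in characteristic zero is log-concave with no internal zeros \cite{Huh}. For the cographic matroid of $G$, this vector lists the coefficients of $T_G(1,q)$.
\item If log-concave probability densities $f_n$ converge weakly to a continuous density $f$, then $\sup_xe^{c|x|}|f_n(x)-f(x)|\to0$ for some $c>0$ \cite[Proposition 2]{CS}.
\end{itemize}

\begin{proof}[Proof of Corollary \ref{cor}]
Item (ii) is Proposition \ref{universal} together with $k!\,c_k=\EE[\mathcal A^k]$.

For (i), put $u_j=\PP(\area(\pi)=j)=b_{2(g-j)}/\tau$. Let $u$ be the function on $[0,g]$ whose logarithm interpolates $\log u_j$ linearly, extended by zero outside this interval. It is log-concave. By unimodality, its integral over any interval differs from the corresponding sum of the $u_j$ by at most $C\max_ju_j$. This maximum tends to $0$, because $\mathcal A$ has no atoms. Hence $\int u\to1$, and the log-concave densities $\Delta u(\Delta x)/\int u$ converge weakly to $f$. They therefore converge uniformly, which gives (i).
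\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
The eigenvalues of $P$ are $-1/d$ and the numbers $(s\lambda+s-1)/d$, where $\lambda$ runs over the adjacency eigenvalues of the $3$-regular graph. So $\gamma$ is bounded below.

The eigenvalues of $R$ lie in $[1/2,1/\gamma]$, so \eqref{chi} gives $\chi(S)\geq\gamma/8$ when $|S|=3$. The graph has at least $|V|d^2/C$ triangles. Keeping only these in \eqref{cores} with $k=1$, we find
\[
\frac{\EE[\area(\pi)]}\Delta=\frac{N_1}{\tau\Delta}\geq\frac{|V|}{C\Delta}=\frac{\sqrt{|V|}}{Cd}\longrightarrow\infty .
\]
Suppose that $\area(\pi)/\Delta$ converged in distribution to $\mathcal A$. The preceding proof, with the exponential weight retained, would give $u_j\leq C\Delta^{-1}e^{-cj/\Delta}$ for some $c>0$. The mean of $\area(\pi)/\Delta$ would then be bounded, which is a contradiction.
\end{proof}

\end{document}
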